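\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\sys}{sys}

\title{\Large Injectivity radius without a Lie bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from below the injectivity radius of a complete metric generated by Lipschitz vector fields, in terms of the conjugate radius, the Lipschitz constant and the dimension. No condition on brackets is needed. Examples show that the regularity is optimal and that the dimension cannot be omitted.
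\end{abstract}

\section*{Introduction}
Bui \cite{bui} proved that a manifold with a Lie structure at infinity has positive injectivity radius, as conjectured in \cite{aln}. The proof integrates the Lie algebroid to a groupoid. Antonini, De Philippis and Gigli \cite{adg} approached the conjecture through the period bounding lemma for the geodesic spray. Uniform charts also exist for vector fields that are not linearly independent or not smooth, by work of Street, Stovall--Street and Montanari--Morbidelli \cite{st,ss,mm} that goes back to \cite{nsw}. On nilpotent Lie groups, Yu \cite{yu} gives explicit bounds in terms of the norm of the bracket. All these results require control of the brackets.

We show that the bracket condition can be removed altogether. Suppose that the dual metric of a complete $n$-manifold $N$ is a sum of squares of vector fields that are $L$-Lipschitz for the distance of an ambient Euclidean space. Then at every point
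\[
\inj(x)\ \geq\ \tfrac12\,\varepsilon_n\min\bigl(\conj(x),1/L\bigr),\qquad \varepsilon_n=10^{-6n-8},
\]
and every loop shorter than $\varepsilon_n/L$ is contractible (Theorem \ref{main}). Nothing is assumed about curvature. Bui's theorem therefore extends to any Lipschitz anchor over a compact manifold with corners, uniformly to all its leaves, and to all bi-Lipschitz equivalent metrics, in the following form: the injectivity radius is positive if and only if the conjugate radius is positive (Theorem \ref{corners}). In particular, an upper curvature bound is enough. Bi-Lipschitz invariance was known under two-sided curvature bounds \cite{aln}. Our proof is an induction by degree theory, in the spirit of Yamabe's theorem on arcwise connected subgroups \cite{ya}.

A periodic orbit of a single $L$-Lipschitz vector field has period at least $2\pi/L$ in every dimension \cite{yo}. One might thus expect both estimates to hold with $2\pi$ in place of $\varepsilon_n$. We show that neither holds with any absolute constant. For loops, the best constant really is exponentially small in $n$ (Theorem \ref{exp}). The injectivity radius can be $O(1/\log n)$ even when $|\sec|\leq1$ and $L$ is arbitrarily small (Theorem \ref{log}). Finally, no modulus of continuity weaker than Lipschitz suffices (Example \ref{modulus}).

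\section{Preliminaries}
Riemannian manifolds are smooth, connected, without boundary and of positive dimension. We write $\inj(x)$ and $\conj(x)$ for the injectivity and conjugate radii at $x$, and $\sys$ for the infimum of the lengths of non-contractible loops.

\begin{definition}
An \textit{anchored bundle} over a compact manifold with corners $M$ is a smooth Euclidean vector bundle $A$ with a Lipschitz bundle map $\rho:A\to TM$ whose values are tangent to the faces. A \textit{leaf} is a connected immersed manifold $N$ in $M$, without boundary, such that $\rho(A_x)=T_xN$ for all $x\in N$ and the metric $|v|_g=\min\{|a|:\rho(a)=v\}$ on $N$ is smooth and complete.
\end{definition}

\begin{example}\label{ex}
\begin{enumerate}
\item If $M$ is connected and $\rho$ is smooth and surjective over the interior $M_0$, then $M_0$ is a leaf. Indeed, $|dx(\rho(a))|\leq Cx|a|$ for each local boundary coordinate $x$, so no path of finite length reaches $\partial M$. A Lie structure at infinity is the special case where $\rho$ is smooth on $M$, bijective over $M_0$, and $\rho(\Gamma(A))$ is closed under brackets. The curvature is then bounded \cite[Corollary 4.3]{aln}.
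\item Near the boundary $x=0$ of a surface, the frame $x\partial_x,\ e^{-1/x}\partial_y$ gives a leaf of curvature $-x^{-2}-x^{-1}$. Its unit balls have unbounded volume, so it is not even bi-Lipschitz equivalent to the metric of a Lie structure at infinity.
\item If $\rho$ is smooth and $\rho(\Gamma(A))$ is closed under brackets, the leaves of the resulting singular foliation are leaves in our sense. A path of finite length in one of them converges to some $p\in M$. By uniqueness for ordinary differential equations, it lies in the leaf through $p$ and converges in that leaf.
\end{enumerate}
\end{example}

\begin{definition}
Let $L>0$. An \textit{$L$-Lipschitz frame} on a Riemannian manifold $(N,g)$ consists of a smooth immersion $F:N\to\R^m$ and vector fields $X_1,\dots,X_k$ with $g^{-1}=\sum X_i\otimes X_i$, such that the fields $X_u=\sum u_iX_i$ satisfy
\[
|dF_x(X_u)-dF_y(X_u)|\leq L\,|u|\,|F(x)-F(y)|\qquad(x,y\in N,\ u\in\R^k).
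\]
The norms are Euclidean, and $m$ and $k$ are arbitrary.
\end{definition}
The fields $X_u$ are then locally Lipschitz, and $|X_u|_g\leq|u|$. Every $v\in T_xN$ equals $X_u(x)$ for $u_i=g(v,X_i)$, and this $u$ has $|u|=|v|_g$.

We use three classical results. The first is due to Klingenberg \cite[Lemma 5.7.12]{pe}, and the second to Leray and Schauder \cite{ls}. The third follows by approximation from the mountain climbing theorem for piecewise linear functions \cite{wh}.

\begin{lemma}\label{kl}
If $N$ is complete and $\inj(x)<\conj(x)$, there is a geodesic loop at $x$ of length $2\inj(x)$.
\end{lemma}

\begin{lemma}\label{ls}
Let $Q\subset\R^j$ be bounded and open, and let $H:[0,1]\times\overline Q\to\R^j$ be continuous, with no zero on $[0,1]\times\partial Q$. If $\deg(H(0,\cdot),Q,0)\neq0$, then a connected subset of $H^{-1}(0)$ meets both $\{0\}\times Q$ and $\{1\}\times Q$.
\end{lemma}

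\begin{lemma}\label{mc}
Let $\mathcal T$ be the set of continuous maps $[0,1]\to[0,1]$ that fix $0$ and $1$. For $\theta,\theta'\in\mathcal T$ and $\eta>0$, there are $\sigma,\sigma'\in\mathcal T$ with $|\theta\circ\sigma-\theta'\circ\sigma'|<\eta$.
\end{lemma}

\section{Injectivity radius of a manifold with a Lipschitz frame}
Both estimates come from the following local statement, in which $\varepsilon_n=10^{-6n-8}$.

\begin{theorem}\label{local}
Let $W$ be a Riemannian $n$-manifold, not necessarily complete, with an $L$-Lipschitz frame. Suppose that $R\leq1/L$ and that the closed ball $\overline B(x,R)$ is compact. Then $F(y)\neq F(x)$ whenever $0<d(x,y)<\varepsilon_nR$.
\end{theorem}

\begin{proof}
Suppose that $F(y)=F(x)=0$ for such a point $y$. We repeatedly try to join $x$ to $y$ by a path with very small image under $F$. Each failure produces one more independent direction in $W$, until there are $n+1$ of them.

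Choose a compactly supported smooth function $\chi:W\to[0,1]$ equal to $1$ on $\overline B(x,R)$. The homeomorphisms of $W$ supported in $\operatorname{supp}\chi$ form a topological group under uniform convergence. Let $\GG_r$ be the set of time-one maps of the fields $\chi X_{u(t)}$, where $u$ is piecewise continuous and $\int_0^1|u|\leq r$. Then $\GG_r^{-1}=\GG_r$ and $\GG_r\GG_s\subset\GG_{r+s}$. Put
\[
\widehat\phi=F(\phi(x)),\qquad r_j=400^j\varepsilon_nR,\qquad S_j=2000^j,\qquad\delta=e^{Lr_{n+1}}-1.
\]
The choice of $\varepsilon_n$ gives $r_{n+1}\leq R/2$ and $120000\,\delta S_n\leq1$.

Let $\phi,\psi,\psi'\in\GG_{r_{n+1}}$. The trajectories defining $\phi$ that start at $\psi(x)$ and $\psi'(x)$ stay where $\chi=1$. The difference $v$ of their images under $F$ satisfies $|\dot v|\leq L|u||v|$. By Gronwall's inequality,
\begin{equation}\label{gron}
\bigl|\widehat{\phi\psi}-\widehat{\phi\psi'}-(\widehat\psi-\widehat{\psi'})\bigr|\leq\delta\,|\widehat\psi-\widehat{\psi'}|.
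\end{equation}
When an element is given in the form $p=\phi^{-1}\psi$, we call $w=\widehat\psi-\widehat\phi$ its \textit{displacement}. Applying \eqref{gron} to $(\phi^{-1},\psi,\phi)$ gives $|\widehat p-w|\leq\delta|w|$. Applying it repeatedly with $\psi'=1$ then gives, for elements $p_i$ with displacements $w_i$,
\begin{equation}\label{sum}
\Bigl|(\phi p_1\cdots p_l)^{\wedge}-\widehat\phi-\sum w_i\Bigr|\leq3\delta\sum|w_i|.
\end{equation}
This requires all factors and partial products to lie in $\GG_{r_{n+1}}$, as they will below.

A path from $x$ to $y$ of length less than $r_0$ is a trajectory of some $X_{u(t)}$ with $\int|u|<r_0$. The corresponding flow is a path in $\GG_{r_0}$ from $1$ to an element $\gamma$ with $\gamma(x)=y$. By \eqref{gron}, $\widehat{\phi\gamma}=\widehat\phi$ for all $\phi\in\GG_{r_{n+1}}$.

Give $\R^j$ the maximum norm, and let $I^j=(-1,1)^j$. A \textit{configuration of rank $j$} consists of a path-connected set $E\subset\GG_{r_j}$, an affine map $\pi:\R^m\to\R^j$, a bounded open set $Q\subset\R^j$, and a continuous map $\Psi:\overline Q\to\GG_{r_j}$ with $\Psi(Q)\subset E$. Writing $f(\phi)=\pi(\widehat\phi)$, $\pi_0$ for the linear part of $\pi$, and $D$ for the diameter of $\{\widehat\phi:\phi\in E\}$, we require:
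\begin{enumerate}
\item[(i)] $f(E)\subset I^j$, $f\Psi(\partial Q)\subset\partial I^j$ and $\deg(f\Psi,Q,0)\neq0$;
\item[(ii)] $\|\pi_0\|D\leq S_j$;
\item[(iii)] $E$ contains $\psi_0$ and $\psi_0\gamma$ for some $\psi_0$.
\end{enumerate}
The path from $1$ to $\gamma$ is a configuration of rank $0$, in which $Q$ is a point and the degree is $1$ by convention. Condition (i) implies $f(E)=I^j$.

Given a configuration, fix $o\in E$ with $f(o)=0$. For $\lambda>0$, put
\[
P=\{\phi^{-1}\psi:\ \phi,\psi\in E,\ |f(\phi)-f(\psi)|<4\lambda\}.
\]
This set is symmetric and contains $1$. Let $P^l$ denote the set of products of $l$ of its elements.

\begin{lemma}\label{join}
If $\phi,\psi\in E$ and $|f(\phi)-f(\psi)|\leq\lambda$, there is a path in $P^5$ from $1$ to $\phi^{-1}\psi$.
\end{lemma}
\begin{proof}
Call a path $\kappa:[0,1]\to E$ a \textit{ray for $\phi$} if, for some $\theta\in\mathcal T$,
\[
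|f(\kappa(s))-\theta(s)f(\phi)|<2\lambda\qquad(0\leq s\leq1).
\]
Apply Lemma \ref{ls} to $H(\theta,q)=f\Psi(q)-\theta f(\phi)$. The open subset $\{|H|<\lambda\}$ of $[0,1]\times Q$ then contains a path from $\theta=0$ to $\theta=1$. So every element of $E$ has a ray, even one with error less than $\lambda$. To a ray $\kappa$ for $\phi$ we associate
\[
\Theta(\phi,\kappa)=o^{-1}\kappa(0)\cdot\kappa(1)^{-1}\phi\in P^2.
\]

Let $\kappa,\kappa'$ be two rays for $\phi$. Their errors are bounded away from $2\lambda$ by compactness, so Lemma \ref{mc} gives $\sigma,\sigma'\in\mathcal T$ with $|f\kappa\sigma-f\kappa'\sigma'|<4\lambda$. The path
\[
s\mapsto o^{-1}\kappa'(0)\cdot\kappa'(\sigma'(s))^{-1}\kappa(\sigma(s))\cdot\kappa(1)^{-1}\phi
\]
lies in $P^3$ and joins $\Theta(\phi,\kappa)$ to $\Theta(\phi,\kappa')$. Hence the path component of $\Theta(\phi,\kappa)$ in $P^3$ does not depend on $\kappa$. A ray for $\phi$ is also a ray for all nearby elements, so this component is locally constant as $\phi$ moves along a path in $E$. Thus it does not depend on $\phi$ either.

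Now take a ray $\kappa$ for $\phi$ with error less than $\lambda$. It is also a ray for $\psi$. Join $\Theta(\phi,\kappa)$ to $\Theta(\psi,\kappa)$ in $P^3$, and multiply on the left by $\Theta(\phi,\kappa)^{-1}$. The resulting path lies in $P^5$ and runs from $1$ to $\phi^{-1}\psi$.
\end{proof}

\begin{lemma}\label{step}
If there is a configuration of rank $j\leq n$, there is one of rank $j+1$.
\end{lemma}
\begin{proof}
\textit{The new scale.} Call a pair $\phi,\psi\in E$ \textit{steep} if $|\widehat\phi-\widehat\psi|\geq50D|f(\phi)-f(\psi)|$. Let $t\leq D$ be the supremum of $|\widehat\phi-\widehat\psi|$ over steep pairs. Then
\begin{equation}\label{graph}
|\widehat\phi-\widehat\psi|\leq\max\bigl(t,\ 50D|f(\phi)-f(\psi)|\bigr)\qquad(\phi,\psi\in E).
\end{equation}
By (iii) and Lemma \ref{join}, for every $\lambda>0$ there is a path $c$ in $P^5$ from $1$ to $\gamma$. If $t=0$, then \eqref{sum} and \eqref{graph} show that $|F|\leq2000D\lambda$ along the path $s\mapsto c(s)(x)$ from $x$ to $y$. This is impossible for small $\lambda$: since $F$ is an immersion, $|F|$ is bounded away from zero on a small sphere separating $x$ from $y$. Hence $t>0$.

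From now on, take $\lambda=t/(50D)\leq1/50$, and fix the corresponding $P$ and $c$. The displacement $w$ of an element of $P$ satisfies $|w|\leq4t$ and $|\pi_0w|\leq4\lambda$. For at most $200$ factors from $P$, the error $\xi$ in \eqref{sum} has norm at most $2400\,\delta t\leq t/(50S_j)$. By (ii),
\begin{equation}\label{err}
|\xi|\leq t,\qquad|\pi_0\xi|\leq\lambda.
\end{equation}
All products below lie in $P^{191}$ or $EP^{191}$, hence in $\GG_{383r_j}\subset\GG_{r_{j+1}}$.

\textit{The new direction.} Choose $p\in P$ coming from a steep pair whose displacement $w$ satisfies $0.9t\leq|w|\leq t$. Then $|\pi_0w|\leq\lambda$. Put $e=w/|w|$. Let $\nu\geq1/(2\lambda)$ be the largest integer with $\nu\lambda<1$. Since $f(E)=I^j$, there are $\phi_0,\dots,\phi_\nu\in E$ with $f(\phi_i)=i\pi_0w$. For some $i$, the displacement $w'$ of $p'=\phi_i^{-1}\phi_{i+1}$ satisfies $\langle e,w'\rangle\leq D/\nu\leq t/25$. Also $|w'|\leq t$ by \eqref{graph}. Therefore
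\begin{equation}\label{vert}
\pi_0(w-w')=0,\qquad\langle e,w-w'\rangle\geq0.8t,\qquad|w-w'|\leq2t.
\end{equation}
Lemma \ref{join}, applied to $p$ and $p'^{-1}$, gives a path $a:[0,1]\to P^6$ from $1$ to $b=pp'^{-1}$. Extend it to a path $a:[-90,90]\to P^{186}$ by setting $a(i+s)=b^ia(s)$ for integers $i$ and $0\leq s\leq1$.

\textit{The new family.} Let $U=\{q\in Q:|f\Psi(q)|<48\lambda\}$. Then $\overline U\subset Q$, and \eqref{graph} gives $|\widehat{\Psi(q)}-\widehat o|\leq48t$ on $\overline U$. For $(q,s)\in\overline U\times[-90,90]$ and $z\in\R^m$, define
\[
\Psi'(q,s)=\Psi(q)a(s),\qquad
\pi'(z)=\Bigl(\frac{\pi(z)}{22\lambda},\frac{\langle e,z-\widehat o\rangle}{22t}\Bigr),\qquad f'(\phi)=\pi'(\widehat\phi).
\]
By \eqref{sum} and \eqref{err},
\begin{equation}\label{new}
\widehat{\Psi'(q,s)}=\widehat{\Psi(q)}+\lfloor s\rfloor(w-w')+\xi',\qquad|\xi'|\leq25t,\quad|\pi_0\xi'|\leq25\lambda,
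\end{equation}
and $|\xi'|\leq t$ when $s$ is an integer. Combining this with \eqref{vert}, we get two boundary estimates. If $q\in\partial U$, then $|f\Psi(q)|=48\lambda$ and $|f\Psi'(q,s)-f\Psi(q)|\leq25\lambda$. If $s=\pm90$, then
\[
\pm\bigl\langle e,\widehat{\Psi'(q,s)}-\widehat o\bigr\rangle\geq72t-48t-t=23t.
\]
So $|f'\Psi'|>1$ on the boundary of $U\times(-90,90)$, and the linear homotopy from $f'\Psi'$ to $(q,s)\mapsto(f\Psi(q)/(22\lambda),s)$ has no zero there. The degree of $f'\Psi'$ at $0$ is thus
\[
\deg(f\Psi,U,0)=\deg(f\Psi,Q,0)\neq0.
\]
By additivity, it is nonzero on some component $Q'$ of the open set $(f'\Psi')^{-1}(I^{j+1})$. We have $f'\Psi'(\partial Q')\subset\partial I^{j+1}$.

\textit{The new set.} Choose $\psi_0'\in\Psi'(Q')$ with $f'(\psi_0')=0$, and put $E'=\Psi'(Q')\cup\psi_0'c([0,1])$. This set is path-connected and satisfies (iii). By \eqref{sum} and \eqref{err}, the vector $\widehat{\psi_0'c(s)}-\widehat{\psi_0'}$ has norm at most $21t$, and its image under $\pi_0$ has norm at most $21\lambda$. Hence $f'(E')\subset I^{j+1}$, which completes (i). Finally, \eqref{new} shows that $|\widehat\phi-\widehat o|\leq(48+180+25+21)t=274t$ on $E'$, while $\|\pi_0'\|\leq50S_j/(22t)$. Since $548\cdot50/22<2000$, condition (ii) holds too.
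\end{proof}

By Lemma \ref{step}, there is a configuration of rank $n+1$. The image of the smooth map $\pi\circ F:W\to\R^{n+1}$ then contains $I^{n+1}$. This contradicts Sard's theorem.
\end{proof}

\begin{theorem}\label{main}
Let $(N,g)$ be a complete Riemannian $n$-manifold with an $L$-Lipschitz frame. Then $\sys(N,g)\geq\varepsilon_n/L$. Moreover, every Riemannian metric $g'$ with $\Lambda^{-2}g\leq g'\leq\Lambda^2g$, where $\Lambda\geq1$, satisfies
\[
\inj_{g'}(x)\geq\frac{\varepsilon_n}{2\Lambda^2}\min\bigl(\conj_{g'}(x),1/L\bigr)\qquad(x\in N).
\]
\end{theorem}
\begin{proof}
An $L$-Lipschitz frame pulls back to an $L$-Lipschitz frame under any local isometry. Theorem \ref{local}, applied to the universal cover with $R=1/L$, gives the first claim.

For the second, put $r=\conj_{g'}(x)$ and $i=\inj_{g'}(x)$. We may assume that $2i<r$. Let $W$ be the open $g'$-ball of radius $r$ in $T_xN$. Pull back $g$ and its frame to $W$ by the exponential map of $g'$. By the Gauss lemma, the closed $g$-ball of radius $R$ about $0$ in $W$ is compact when $R<r/\Lambda$. Lemma \ref{kl} provides $v\in W$ with $F(v)=F(0)$ and $0<d_g(0,v)\leq2\Lambda i$. Theorem \ref{local} now gives $2\Lambda i\geq\varepsilon_n\min(r/\Lambda,1/L)$.
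\end{proof}

\begin{theorem}\label{corners}
For every anchored bundle over a compact manifold with corners, there is $c>0$ such that
\[
\inj_{g'}(x)\geq c\Lambda^{-2}\min\bigl(\conj_{g'}(x),1\bigr)
\]
for every leaf $(N,g)$, every $x\in N$ and every Riemannian metric $g'$ with $\Lambda^{-2}g\leq g'\leq\Lambda^2g$. Thus $(N,g')$ has positive injectivity radius if and only if it has positive conjugate radius. This is the case whenever its sectional curvature is bounded above.
\end{theorem}
\begin{proof}
Embed $M$ smoothly in $\R^m$, and $A$ isometrically in $M\times\R^k$. Let $X_u$ be the image under $\rho$ of the orthogonal projection of $u\in\R^k$ to $A$. Since $M$ is compact, there is $L$ such that each $X_u:M\to\R^m$ is $L|u|$-Lipschitz for the Euclidean distance. On every leaf, $\sum X_i\otimes X_i=\rho\rho^*=g^{-1}$. So Theorem \ref{main} applies, with $n\leq\dim M$. The last two assertions follow from $\inj\leq\conj$ and Rauch's comparison theorem.
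\end{proof}

\begin{remark}
By Example \ref{ex}(1), this contains the theorem of \cite{bui}. Brackets are needed there only to bound the curvature. They do the same in Example \ref{ex}(3). Indeed, the algebra generated by $\mathcal C^\infty(M)$ and the functions $g(X_a,X_b)$ consists of functions bounded uniformly over all leaves. It is stable under each $X_i$, as one sees by taking the Lie derivative of $g^{-1}=\sum X_l\otimes X_l$. Koszul's formula then bounds the curvature and all its derivatives. So the leaves of any Lie algebroid or finitely generated singular foliation on $M$ have uniformly bounded geometry. This special case can also be obtained from the charts of \cite{st,ss}.
\end{remark}

\section{Sharpness of the estimates}
A family of vector fields spanning the tangent spaces defines a metric by $g^{-1}=\sum X_i\otimes X_i$. Suppose that, on a submanifold of a product of two Euclidean spaces, $X_u(y,z)=(X'_u(y),X''_u(y,z))$. Suppose also that, for $|u|=1$, the map $X'_u$ is $L$-Lipschitz and
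\[
|X''_u(y,z)-X''_u(\tilde y,\tilde z)|\leq C_0|y-\tilde y|+L|z-\tilde z|.
\]
Then $F(y,z)=(y,\eta z)$ makes the frame $(L+C_0\eta)$-Lipschitz. We call this \textit{rescaling}.

Call a smooth spanning family on $\R^j$ \textit{triangular} if it has bounded first derivatives and the $i$-th component of each field depends only on the first $i-1$ coordinates. Its metric is complete, since the fields grow at most linearly. Rescaling one coordinate at a time shows that this metric has an $L$-Lipschitz frame for every $L>0$. Below, $C$ denotes absolute constants.

\begin{theorem}\label{exp}
For every large $n$, there is a complete Riemannian $n$-manifold with an $L$-Lipschitz frame such that $\sys\leq C\,2^{-n/4}/L$.
\end{theorem}
\begin{proof}
Consider $Y=\R^j$ with a $\Z^j$-periodic triangular family and a piecewise smooth loop $\gamma$ of length less than $1$, based at $x$. The closed sets, functions and forms chosen below are all periodic. A \textit{barrier} is a closed set $Z$ disjoint from $\gamma$, with a smooth map $\theta:Y\setminus Z\to\R/\Z$ of degree one on $\gamma$. We say that $Y$ has \textit{type $(R,D)$} if it has two barriers with $d(x,Z_i)>R$ and $d(Z_0,Z_1)>D$.

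We first describe how to add a coordinate. Let $Z_0,Z_1$ be closed sets with $d(Z_0,Z_1)>D$, and let $\theta_i:Y\setminus Z_i\to\R/\Z$ be smooth. For small $\eta>0$, let $O$ be the open $\eta$-neighbourhood of $Z_0\cup Z_1$. Choose a smooth $1$-form $\alpha$ and a smooth function $f>0$ with $\alpha=d\theta_0-d\theta_1$ and $f=\eta$ outside $O$. On $Y'=Y\times\R_z$, take the periodic triangular family
\[
X_i+\alpha(X_i)\partial_z,\qquad f\partial_z.
\]
Its metric is $g+f^{-2}(dz-\alpha)^2$. Over $Y\setminus O$, the circle-valued function $o=z-\theta_0+\theta_1$ satisfies $|do|=\eta$.

Choose a smooth $\beta:Y\to[0,1]$ equal to $i$ on the $(D/2+2\eta)$-neighbourhood of $Z_i$. Let $\Sigma$ be the closure of $\{0<\beta<1\}$, so that $d(\Sigma,O)\geq D/2+\eta$. For $t=1/3$ and $t=2/3$, put
\[
Z'_t=\{(y,z):y\in\Sigma,\ o=t\},\qquad\theta'_t=z+\theta_1-\beta o_t,
\]
where $o_t$ is the representative of $o$ in $(t-1,t)$. Over $Y\setminus\Sigma$, read $\theta'_t$ as $z+\theta_1$ where $\beta=0$ and as $\theta_0$ where $\beta=1$. Then $\theta'_t$ is smooth on $Y'\setminus Z'_t$. A path along which $o$ changes by $1/3$ either passes over $O$ or has length at least $1/(3\eta)$. So $d(Z'_{1/3},Z'_{2/3})>D$ for small $\eta$. We use this construction in two ways.

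(A) Suppose that $Y$ has type $(R,D)$, and use its two barriers, with $O$ disjoint from $\gamma$. Since $\int_\gamma\alpha=0$, the loop has a closed horizontal lift $\gamma'$ on which $o=0$, and hence $\theta'_t=\theta_0$. A path from its base point to $Z'_t$ has length at least $\min(1/(3\eta),\,d(x,O)+d(O,\Sigma))$. Thus $Y'$ has type $(R+D/2,D)$.

(B) Suppose that $Z_1$ is a barrier with $d(x,Z_1)>D\geq1$. Take $Z_0=x+\Z^j$ and $\theta_0=0$. Close a horizontal lift of $\gamma$ by a vertical segment over $x$. If $f(x)$ is large, the resulting loop $\gamma'$ has length less than $1$. As $\beta=0$ near $\gamma$, the maps $\theta'_t=z+\theta_1$ have degree one on $\gamma'$. Thus $Y'$ has type $(D/2,D)$.

Start with a small circle $\gamma$ in the Euclidean plane. One point inside it and one outside, repeated periodically, form a barrier, with $\theta$ winding oppositely around them. Two disjoint such barriers give type $(0,D_0)$ for some $D_0>0$. Finitely many steps (A) produce a barrier at distance greater than $1$ from $x$, in some dimension $j_0$. Each sequence (B), (A), (A), (A) then doubles this bound. So in dimension $j_0+4l$ there is a barrier at distance greater than $D=2^l$.

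Apply (B) once more, with $\eta<1/(4D)$. Choose a smooth $\tau:Y\to[0,\pi/2]$ with $|d\tau|\leq10/D$, equal to $0$ within distance $D/2$ of $Z_0$ and to $\pi/2$ within distance $D/4$ of $Z_1$. Then
\[
\sigma=\bigl(e^{2\pi i(z+\theta_1)}\cos\tau,\ \sin\tau\bigr)\in\CC^2
\]
is a smooth unit vector on $Y'$. The orthogonal projection $\Pi$ onto $\CC\sigma$ is locally constant over $O$, so $|d\Pi|\leq C/D$ everywhere. Let
\[
N=\{(y',w)\in Y'\times\CC^2:\ w\in\CC\sigma(y'),\ |w|=1\}.
\]
Equip $N$ with the fields $(X,(X\Pi)w)$, for $X$ in the family of $Y'$, and with $(0,iw/D)$. They are tangent to $N$ because $\Pi(X\Pi)\Pi=0$, and they span its tangent spaces. The metric is complete by periodicity, and rescaling makes the frame $(C/D)$-Lipschitz.

Near $\gamma'$, the projection $\Pi$ is constant, with image $\CC(1,0)$. So $(\gamma',(1,0))$ is a loop in $N$ of length less than $1$. It is not contractible, since $\langle w,\sigma\rangle:N\to S^1$ has degree $\pm1$ on it. This proves the theorem for $n=j_0+4l+2$. Products with Euclidean spaces give the other dimensions.
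\end{proof}

The next example combines two known ideas. A nilpotent matrix can be larger than its Hermitian part by a logarithmic factor \cite{ka}, and the orbits of a Killing field can be shrunk with bounded curvature \cite{cg}.

\begin{theorem}\label{log}
For every large $n$, there is a complete metric on $\R^n$ with $|\sec|\leq1$ and injectivity radius at most $C/\log n$, which has an $L$-Lipschitz frame for every $L>0$.
\end{theorem}
\begin{proof}
All tensors are measured in operator norm.

\textit{A nilpotent matrix.} For large $p$, define $T$ on $\CC^{3p}$ by $Te_l=t_le_{l+1}$, where $t_l=\min(1,l/p,3-l/p)^{1/2}$. Then $\|T\|\leq1$ and $\|[T^*,T]\|\leq1/p$. The unit vector $v=p^{-1/2}(e_{p+1}+\dots+e_{2p})$ satisfies $|Tv-v|=\sqrt{2/p}$. Put
\[
\omega=\tfrac14\log p,\qquad q=1-e^{-\omega},\qquad J=-i\log(1-qT)=i\sum_{l\geq1}\frac{q^lT^l}{l},\qquad S=\frac{J+J^*}2.
\]
The matrix $J$ is strictly lower triangular, and
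\begin{equation}\label{J}
\|J\|\leq\omega,\qquad\|S\|\leq\pi/2,\qquad\|[J^*,J]\|\leq1,\qquad|Jv-i\omega v|\leq2e^{-\omega}.
\end{equation}
For the second bound, Sz.-Nagy's dilation theorem gives a unitary $V$ whose powers compress to those of $T$, and $S$ is the compression of $\arg(1-qV)$. The others follow by summing the series, using $\|[T^{*l},T^{l'}]\|\leq ll'/p$ and $|T^lv-v|\leq l\sqrt{2/p}$.

\textit{The metric.} On $\CC^{3p}_z\times\R_y$, take the real coordinate fields of $z$ together with $Jz+\partial_y$. They define the metric $g_0=dy^2+|\vartheta|^2$, where $\vartheta=dz-Jz\,dy$. The level sets of $y$ are flat, with constant shape operator $S$, and the radial curvature operator is $-S^2-\frac12[J^*,J]$. By the Gauss and Codazzi equations and \eqref{J}, the curvature of $g_0$ is bounded by $C$.

The field $Z=\partial_y$ is Killing, of length $h=(1+|Jz|^2)^{1/2}$. Write $g_0=\check g+h^2\zeta^2$, where $\check g$ is the quotient metric on $\CC^{3p}$ and $\zeta(Z)=1$. Fix a smooth $\beta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Add to the family the field $\chi Z$, where
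\[
\chi=2\beta(h/\omega)\,\frac{h}{h+\omega^2}.
\]
The enlarged family is triangular, with $y$ as last coordinate. Its metric is $g=\check g+f^2\zeta^2$, where $f^{-2}=h^{-2}+\chi^2$.

\textit{The curvature.} Where $h<\omega$, we have $g=g_0$. Suppose that $h\geq\omega$, and put $\Omega=d\zeta$. Differentiating $h^2\zeta=dy-\langle Jz,\vartheta\rangle$, with the real inner product, gives
\[
2h\,dh\wedge\zeta+h^2\Omega=2\langle SJz,\vartheta\rangle\wedge dy-\langle J\vartheta\wedge\vartheta\rangle.
\]
The right side has $g_0$-norm at most $C(h+\omega)$. Hence $|d\log h|\leq C$ and $h|\Omega|\leq C$. By O'Neill's formulas \cite[Chapter 9]{be}, the components of the curvature of $\check g+f^2\zeta^2$ with zero, one and two vertical entries are respectively
\[
\check R+f^2\,\Omega*\Omega,\qquad\pm\tfrac12f\,\check\nabla\Omega+df*\Omega,\qquad-f^{-1}\check\nabla^2f+f^2\,\Omega*\Omega.
\]
Here $*$ denotes bilinear expressions bounded independently of the dimension. These formulas apply to $g_0$, with $h$ in place of $f$. They show that $\check R$, $h\check\nabla\Omega$ and $h^{-1}\check\nabla^2h$ are bounded by $C$.

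As functions of $h$, we have $|(h\partial_h)^l\chi|\leq C(\chi+1/h)$ for $l=1,2$. Consequently $|h\partial_hf|+|h^2\partial_h^2f|\leq Cf$. Since also $f\leq h$, the same formulas bound the curvature of $g$ by $C$.

\textit{A short geodesic that does not minimize.} Put $a=2\pi/\omega$, $z_0=2\omega v$ and $x_t=(z_0,t)$. For $|t|\leq1$, we have $\|e^{tJ}\|\leq e^{\pi/2}<5$. Duhamel's formula and \eqref{J} give, for large $p$,
\[
|e^{tJ}z_0-e^{i\omega t}z_0|\leq20\omega e^{-\omega}<a.
\]
Following $Jz+\partial_y$ for time $a$ and then a segment in $z$, we find $d_{g_0}(x_0,x_a)<2a$. On the other hand, $e^{-yJ}z$ changes by at most $10a$ along a path from $x_0$ of $g_0$-length at most $2a$. Its values at $x_{a/2}$ and $x_{3a/2}$ differ from $z_0$ by at least $4\omega-a$. So $d_{g_0}(x_0,x_t)$ attains its minimum $\ell<2a$ over $[a/2,3a/2]$ at an interior point $t_*$. Since $|dy|_{g_0}=1$, we have $\ell\geq t_*$.

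A minimizing $g_0$-geodesic from $x_0$ to $x_{t_*}$ is orthogonal to $Z$ at its endpoint, hence everywhere. It is the horizontal lift of a $\check g$-geodesic, so it is also a $g$-geodesic of length $\ell$. But $h(z_0)\geq\omega^2$, so $\chi(z_0)\geq1$ and $f(z_0)<1$. The segment $t\mapsto x_t$ joins the same endpoints and has $g$-length $f(z_0)t_*<\ell$. Therefore $\inj_g(x_0)<2a=16\pi/\log p$.

Multiplying $g$ by an absolute constant proves the theorem for $n=6p+1$. Products with Euclidean spaces give the other dimensions.
\end{proof}

\begin{example}\label{modulus}
Let $\mu$ be a nondecreasing modulus of continuity with $\mu(t)/t\to\infty$ as $t\to0$. Theorem \ref{corners} fails for anchors with modulus $\mu$, already on surfaces of bounded curvature.

In the hyperbolic half-plane $\{z=(x,y):x>0\}$, replace a disc by a disc of revolution containing a neck of circumference $1/i$. By letting the radius vary exponentially, we obtain metrics $g_i$ with uniformly bounded curvature. The square root of the matrix $g_i^{-1}$ is $x\,\mathrm{Id}+B_i$, with $B_i$ smooth and compactly supported. In a boundary chart of a compact surface, take the anchor
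\[
\rho(z)=x\,\mathrm{Id}+\sum_i\eta_iB_i(z/\eta_i),
\]
and continue it elsewhere by the Lie structure of vector fields vanishing at the boundary. If $\eta_i\to0$ fast enough, the summands have disjoint supports, and the $i$-th has modulus at most $C_i\min(t,\eta_i)\leq2^{-i}\mu(t)$. Dilations are hyperbolic isometries, so the interior is complete, has bounded curvature, and contains all the necks. Its injectivity radius is zero.
\end{example}

\begin{remark}
By Theorems \ref{main} and \ref{exp}, the infimum of $L\cdot\sys$ in large dimension $n$ lies between $10^{-6n-8}$ and $C2^{-n/4}$. We have not tried to optimize the bases of these exponentials. For the injectivity radius, Theorem \ref{log} shows that the best constant in Theorem \ref{main} tends to zero, but only gives the upper bound $C/\log n$. We do not know the true rate. The construction in Theorem \ref{exp} does not decide it, because it gives no control of conjugate points.
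\end{remark}

\end{document}
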